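\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\bb}{\mathbb}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Nash}{Nash}
\DeclareMathOperator{\fNash}{fNash}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Fr}{Fr}

\title{One-step resolution by refined higher Nash blowups}
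\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yasuda conjectured that a variety in characteristic zero is desingularized by its higher Nash blowups of large order. This is false already for normal surfaces. We prove that it becomes true for normal varieties of every dimension when the limits of infinitesimal neighborhoods are taken in a finer coordinate-free compactification than the Hilbert scheme. Over the algebraic numbers, a single sequence of such refined blowups eventually desingularizes each normal variety of a given dimension, and it can be made compatible with smooth morphisms.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $0$ and a $d$-dimensional variety $X$ over it. The $n$-th infinitesimal neighborhoods $x^{(n)}$ of the smooth points $x\in X_{sm}$ form a subset of the Hilbert scheme $\Hilb(X)$, whose closure is the \emph{$n$-th Nash blowup} $\Nash_n(X)$. Yasuda \cite{Y1} conjectured that $\Nash_n(X)$ is smooth for $n\gg0$, and proved this for curves. In \cite{Y2} he introduced a finer modification, the flag blowup $\fNash_n(X)$, which commutes with products and smooth morphisms. Behind both lies the question of Semple \cite{Semple} and Nash, whether iterating $\Nash_1$ leads to a smooth variety.

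With normalizations inserted, the iteration works for surfaces, by Spivakovsky \cite{Spiv}. In general the answers have been negative. Toh-Yama \cite{TY} showed that every $\Nash_n$ of the $A_3$-singularity is singular. Castillo, Duarte, Leyton-\'Alvarez and Liendo showed that the iteration can fail in dimension at least four, with or without normalization \cite{CDLL1}, and in dimension three without it \cite{CDLL2}.

Each of these constructions has two ingredients: the map $x\mapsto x^{(n)}$, and a compactification of the space in which it takes its values. We will show that for a normal variety it is enough to improve the second.

Put $\ell:=\binom{n+d}{d}$ and $G:=GL_\ell$. The algebra structures on $k^\ell$ isomorphic to $k[u_1,\dots,u_d]/(u)^{n+1}$ form one $G$-orbit $B^\circ$, and its closure $B$ parameterizes their degenerations. We call an equivariant projective modification $W\to B$ a \emph{model of type $(d,n)$}, and put $\partial W:=W\setminus B^\circ$. The frame bundle of the universal algebra on $\Nash_n(X)$ maps to $B$. Its strict transform is a $G$-variety with a map
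\[
\mu:F_W(X)\to W,
\]
and we define the \emph{refined $n$-th Nash blowup} as $\Nash_W(X):=F_W(X)/G$. Thus each model defines a modification of every $d$-dimensional variety, compatible with \'etale morphisms. Both $\Nash_n$ and $\fNash_n$ are of this form. Our main result reads as follows.

\begin{theorem}\label{main}
Let $X$ be a normal, or merely unibranch, variety of dimension $d$. There is an integer $n_0$ such that for every $n\ge n_0$ there is a model $W_0$ of type $(d,n)$ with the following properties.
\begin{enumerate}
\item For every model $W$ dominating $W_0$, the morphism $\mu:F_W(X)\to W$ is smooth, and $\mu^{-1}(B^\circ)$ is the preimage of $X_{sm}$.
\item If moreover $W$ is smooth and $\partial W$ is a simple normal crossing divisor, then $\Nash_W(X)\to X$ is a projective resolution of singularities. It is an isomorphism over $X_{sm}$, and the preimage of the singular locus is a simple normal crossing divisor.
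\end{enumerate}
\end{theorem}

Models as in (2) always exist. Assertion (1) says that all the singularities of $\Nash_W(X)$ come from $W$, which is a partial compactification of a homogeneous space depending only on $d$ and $n$. From it we obtain a statement of the same shape as Yasuda's conjecture.

\begin{theorem}\label{universal}
Fix $D\ge1$ and suppose that $k$ is countable, for instance $k=\overline{\bb Q}$. There are models $W_{d,n}$ of type $(d,n)$, for $1\le d\le D$ and $n\ge1$, such that the modifications $N_n(X):=\Nash_{W_{\dim X,n}}(X)$ of varieties of dimension at most $D$ have the following properties.
\begin{enumerate}
\item $N_n(X)$ dominates $\fNash_n(X)$.
\item $N_n(Y)\cong N_n(X)\times_XY$ for every smooth morphism $Y\to X$.
\item For each unibranch $X$ and all $n\gg0$, the morphism $N_n(X)\to X$ is a resolution as in Theorem \ref{main}(2).
\end{enumerate}
For uncountable $k$ the same holds with $X$ in (3) restricted to any prescribed countable set of unibranch varieties, such as those defined over $\overline{\bb Q}$.
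\end{theorem}

These theorems do not reprove Hironaka's theorem. It is not used in Theorem \ref{main}(1), but we need it to find smooth models, and the models are not explicit. A variety which is not unibranch has to be normalized first.

The proof of Theorem \ref{main} has three steps. In \S\ref{sec-arcs} we compare symbolic and ordinary powers of the ideal of an arc, uniformly in the arc. It follows that first-order motions of a high-order neighborhood of an arc come from vector fields on $X$ and from reparametrizations. In \S\ref{sec-congruent} we prove a nonlinear form of this statement. In \S\ref{sec-proof} we flatten $\mu$ and deduce that it is then smooth. Theorem \ref{universal} is proved in \S\ref{sec-compatible}.

The estimate of \S\ref{sec-arcs} is close to the uniform Chevalley theorems of Huneke, Katz and Validashti \cite{HKV} and of Polstra \cite{Polstra}. Like theirs, its proof compares valuations in the manner of Izumi and Rees, and relies on Huneke's uniform bounds \cite{Huneke}. The use of ultraproducts to obtain uniformity follows van den Dries and Schmidt \cite{DS}.

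\subsection{Convention}

Varieties are integral, separated and of finite type over $k$, and we assume them to have positive dimension. A variety is \emph{unibranch} if its normalization is bijective. A \emph{cluster} is a finite closed subscheme. Points are $k$-points and tensor products are over $k$, unless we say otherwise. The coordinate ring of an affine variety $U$ is $k[U]$. We put $V:=k[[t]]$ and $K:=k((t))$.

\section{Refined higher Nash blowups}

Fix $d,n\ge1$ and put
\[
\Lambda:=k[u_1,\dots,u_d]/(u)^{n+1},\quad \ell:=\dim_k\Lambda,\quad E:=k^\ell,\quad G:=GL(E).
\]
The structures of commutative, associative and unital algebra on $E$ form a closed subscheme of $\Hom(E\otimes E,E)\times E$; see for instance \cite{Poonen}. Let $B^\circ$ be the orbit of the structures isomorphic to $\Lambda$, and $B$ its reduced closure.

\begin{definition}
A \emph{model} of type $(d,n)$ is the closure $W\subset B\times\bb P(M)$ of the graph of an equivariant morphism $B^\circ\to\bb P(M)$, where $M$ is a finite-dimensional $G$-module. A model $W'$ \emph{dominates} $W$ if the identity of $B^\circ$ extends to a morphism $W'\to W$.
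\end{definition}

Equivalently, a model is a $G$-variety with an equivariant projective birational morphism to $B$ and a $G$-linearized ample line bundle. Finitely many models are dominated by a common one, by the Segre embedding. Every model is dominated by a smooth model with simple normal crossing boundary. Indeed, functorial resolution and principalization \cite[Theorems 3.35 and 3.36]{Kollar} proceed by blowing up $G$-stable centers, and these do not meet $B^\circ$.

Let $S$ be a variety and $\mc P$ a locally free $\mc O_S$-algebra whose general fiber is isomorphic to $\Lambda$. The linear isomorphisms from the fibers of $\mc P$ to $E$ form a $G$-torsor $\Fr(\mc P)\to S$, which has an equivariant map to $B$. The closure of the graph of the resulting rational map $\Fr(\mc P)\dashrightarrow W$ is a $G$-stable subvariety of $\Fr(\mc P)\times\bb P(M)$. It descends to a closed subvariety $S_W$ of the associated projective bundle over $S$. We call $S_W$ the \emph{$W$-transform} of $(S,\mc P)$. The morphism $S_W\to S$ is projective, is an isomorphism where the fiber of $\mc P$ is isomorphic to $\Lambda$, and commutes with smooth base change.

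\begin{definition}
For a $d$-dimensional variety $X$, the \emph{refined $n$-th Nash blowup} $\Nash_W(X)$ is the $W$-transform of $\Nash_n(X)$ with its universal algebra. We denote the $G$-torsor over it by $F_W(X)$, and the natural maps by
\[
\mu:F_W(X)\to W,\qquad \rho:F_W(X)\to X.
\]
\end{definition}

The morphism $\Nash_W(X)\to X$ is projective and is an isomorphism over $X_{sm}$. It commutes with \'etale morphisms, because $\Nash_n(X)$ and its universal algebra do \cite{Y1}.

\begin{remark}
Let $X$ be a closed subvariety of a smooth variety $Y$, and let $S\subset\Hilb(Y)$ be the closure of the set of clusters isomorphic to $\Spec\Lambda$. Then $S_W$ is a compactification over $Y$ of the space of $n$-jets of $d$-dimensional submanifolds. It involves neither $X$ nor any coordinates on $Y$. The variety $\Nash_W(X)$ is the closure in $S_W$ of the image of the higher Gauss map $x\mapsto x^{(n)}$.
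\end{remark}

\begin{example}\label{models}
The model $B$ gives $\Nash_n$. Sending an algebra to the flag of powers of its maximal ideal defines the \emph{flag model}, which gives $\fNash_n$. Sending an algebra to its space of derivations, viewed as a point of a Grassmannian of $\End(E)$, defines the \emph{Lie model}. A model $W$ dominating the Lie model carries a subbundle $\mf h\subset\End(E)\otimes\mc O_W$ which consists of derivations of the universal algebra, and which contains all of them over $B^\circ$.
\end{example}

\begin{example}
The order in Theorem \ref{main} has to be large, however fine the model. Let $X$ be the curve $y^2=x^{2b+1}$ with $b>n$. The $n$-th neighborhood of the smooth point $(t^2,t^{2b+1})$ is given by
\[
(x-t^2)^{n+1}=0,\qquad y=\sum_{j=0}^n\binom{b+1/2}{j}t^{2b+1-2j}(x-t^2)^j.
\]
So $\Nash_n(X)=\Spec k[t^2,t^{2(b-n)+1}]$, and all its clusters are isomorphic to $\Spec\Lambda$. Hence $\Nash_W(X)=\Nash_n(X)$ is singular for every model of type $(1,n)$.
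\end{example}

\section{Infinitesimal neighborhoods of arcs}\label{sec-arcs}

Let $X\subset\bb A^N=\Spec k[T_1,\dots,T_N]$ be an affine variety, and put $R:=k[X]\otimes V$. By an \emph{arc} we mean a point $\alpha\in X(V)$ whose generic point lies in $X_{sm}$. We regard it as a $V$-algebra homomorphism $R\to V$, with kernel $I_\alpha$. The symbolic powers of this ideal are
\[
I_\alpha^{(n)}=R\cap I_\alpha^nR[1/t].
\]
An \emph{$n$-th neighborhood of $\alpha$} is a surjection of $V$-algebras $\iota:R\to A$ with kernel $I_\alpha^{(n+1)}$. The ring $A$ is then local and is a free $V$-module of rank $\binom{n+d}{d}$. Its generic fiber $A_K$ is the $n$-th infinitesimal neighborhood of the smooth point $\alpha$ of $X_K$, and its special fiber is a point of $\Nash_n(X)$. Every point of $\Nash_n(X)$ arises in this way.

In the rest of this section $X$ is unibranch.

\begin{proposition}\label{symbolic}
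For every $m$ there is an $n$ such that $I_\alpha^{(n)}\subset I_\alpha^m$ for all arcs $\alpha$.
\end{proposition}

We use the following results, which apply to the domain $R$.

\begin{theorem}[Huneke {\cite[Theorems 4.12 and 4.13]{Huneke}}]\label{huneke}
Let $R$ be a reduced ring essentially of finite type over an excellent local ring, and let $M'\subset M$ be finite $R$-modules. There is an integer $c$ such that for all ideals $I$ and all $m\ge0$,
\[
I^{m+c}M\cap M'\subset I^mM'\qquad\text{and}\qquad\overline{I^{m+c}}\subset I^m.
\]
Here the bar denotes integral closure.
\end{theorem}

\begin{lemma}\label{twopoint}
For every $m$ there is an $n$ with the following property. Let $\mc V\supset k$ be any valuation ring, with fraction field $\mc K$. Let $\alpha,\beta\in X(\mc V)\subset\mc V^N$, where $\alpha$ is a smooth point of $X_{\mc K}$. If $f\in\mc V[T]$ vanishes on $X_{\mc K}$ to order at least $n$ at $\alpha$, then
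\[
f(\beta)\in(\alpha_1-\beta_1,\dots,\alpha_N-\beta_N)^m.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. It suffices to find $n$ for each fixed $(\mc V,\alpha,\beta)$.}
Suppose that for every $i$ there is a counterexample with $n=i$. For $m\le n\le i$ it is also a counterexample for $n$, and it remains one if we discard the terms of degree at least $n$ in the Taylor expansion of $f$ at $\alpha$. For fixed $n$, the existence of a counterexample $f$ of degree less than $n$ is a first-order property of $(\mc V,\alpha,\beta)$. Indeed, the vanishing condition is the solvability over $\mc K$ of a linear system of bounded size. Smoothness at $\alpha$ is also a first-order property. By \L o\'s's theorem, a nonprincipal ultraproduct of our triples is a single triple which admits a counterexample for every $n$.

\emph{Step 2. Choice of a coefficient field.}
Fix $(\mc V,\alpha,\beta)$, and let $\delta$ generate the ideal of the $\alpha_i-\beta_i$. We may assume that $\delta$ is neither zero nor a unit and, after extending the valuation, that $\mc K$ is algebraically closed. The ideal $\mf p:=\sqrt{\delta\mc V}$ is prime, and $\delta^{m+1}\mc V_{\mf p}\subset\delta^m\mc V$. Replacing $\mc V$ by $\mc V_{\mf p}$ and $m$ by $m+1$, we may assume that $\mf p$ is the maximal ideal. Denote the valuation by $v$.

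A maximal subfield $\kappa\supset k$ of $\mc V$ is algebraically closed and maps isomorphically onto the residue field. The points $\alpha$ and $\beta$ have the same reduction $x\in X(\kappa)$. Let $(O,\mf m)$ be the henselization of $\mc O_{X_\kappa,x}$. Since $X$ is unibranch, the completion $\hat O$ is a domain. Since $\mc V$ is henselian, $\alpha$ and $\beta$ extend to local $\kappa$-homomorphisms $O\to\mc V$. Let $\tau$ generate the ideal $\alpha(\mf m)\mc V+\beta(\mf m)\mc V$. Then $0\ne\tau\in\mf p$, so $\tau^q\in\delta^m\mc V$ for some $q$. It is enough to bound the order of vanishing at $\alpha$ of the elements
\begin{equation}\label{outside}
f\in O\otimes_\kappa\mc V,\qquad f\notin(\mf m^q,\tau^q).
\end{equation}

\emph{Step 3. An upper bound for the value of a norm.}
A general linear projection $\pi:X\to\bb A^d$ over $k$ is finite, and is \'etale at the $\mc K$-point $\alpha$. Let $S$ be the henselization of $\bb A^d_\kappa$ at $\pi(x)$, and let $u_1,\dots,u_d$ be coordinates centered at that point. Then $O$ is finite over $S$, say of generic degree $e$, and $\hat O=O\otimes_S\hat S$. Let $L$ be an algebraic closure of $\Frac\hat S$, and let $\sigma_1,\dots,\sigma_e:\hat O\to L$ be the $\hat S$-embeddings. Extend the $(u)$-adic order to a valuation $\nu:L^\times\to\bb Q$.

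For each $i$, the ideals $\{g\in\hat O\mid\nu(\sigma_ig)\ge c\}$, $c\in\bb N$, have zero intersection. Chevalley's lemma says that a descending chain of ideals with zero intersection in a complete Noetherian local ring eventually lies in any given power of the maximal ideal. So there is a $c$ such that
\[
\nu(\sigma_ig)<c\qquad\text{for all $i$ and all }g\in O\setminus\mf m^q.
\]

The valuations $\nu(\cdot)v(\tau)$ and $v$ define a tensor product filtration on $L\otimes_\kappa\mc V$. Its graded ring is $\operatorname{gr}L\otimes_\kappa\operatorname{gr}\mc V$, which is a domain because $\kappa$ is algebraically closed. Hence its order function $\tilde v$ is a valuation. If the $v(a_j)$ are distinct, then
\[
\tilde v\Bigl(\sum g_j\otimes a_j\Bigr)=\min_j\bigl(\nu(g_j)v(\tau)+v(a_j)\bigr).
\]
As $\kappa$ is the residue field, an element $f$ as in \eqref{outside} can be written as $\sum g_j\otimes a_j$ with distinct $v(a_j)$. For some $j$ we have $g_j\notin\mf m^q$ and $v(a_j)<qv(\tau)$. Therefore the norm $h:=\prod_i(\sigma_i\otimes1)(f)$ satisfies
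\begin{equation}\label{upper}
\tilde v(h)<e(c+q)v(\tau).
\end{equation}

\emph{Step 4. A lower bound.}
Let $Y_j$ be indeterminates. As $S$ is normal, the characteristic polynomial of $\sum g_jY_j$ for the extension $\Frac O/\Frac S$ has coefficients in $S[Y]$. Substituting $a_j$ for $Y_j$, we see that $h\in S\otimes_\kappa\mc V$ and, by Cayley--Hamilton, that $f$ divides $h$ in $O\otimes_\kappa\mc V$.

Suppose that $f$ vanishes to order at least $n$ at $\alpha$. Then so does $h$. Let $J$ be the kernel of $\alpha:S\otimes_\kappa\mc V\to\mc V$. Since $S$ is ind-\'etale over $\kappa[u]$,
\[
(S\otimes_\kappa\mc V)/J^n\cong\mc V[u]/(u-\alpha(u))^n.
\]
This ring embeds in $\mc O_{X_{\mc K},\alpha}/\mf m_\alpha^n$, because $\pi$ is \'etale at $\alpha$. So $h\in J^n\subset(u,\tau)^n$, and $\tilde v(h)\ge nv(\tau)$. With \eqref{upper} this gives $n<e(c+q)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{symbolic}]
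Take $c$ from Theorem \ref{huneke}, and take $n$ from Lemma \ref{twopoint} for the exponent $m+c$. Let $f\in I_\alpha^{(n)}$, and let $\mc V$ be a valuation ring of $\Frac R$ containing $R$. Apply the lemma to $\alpha\in X(V)\subset X(\mc V)$ and to the tautological point $\beta:k[X]\subset R\subset\mc V$. We obtain $f\in I_\alpha^{m+c}\mc V$. As $\mc V$ is arbitrary, $f\in\overline{I_\alpha^{m+c}}\subset I_\alpha^m$.
\end{proof}

\begin{corollary}\label{linear}
There is an $n_1\ge1$ such that the following hold for $n\ge n_1$.
\begin{enumerate}
\item No cluster in $\Nash_n(X)$ supported at a singular point is isomorphic to $\Spec\Lambda$.
\item If $\iota:R\to A$ is an $n$-th neighborhood of an arc, then every $V$-derivation $R\to A$ has the form $\iota\circ\theta+D\circ\iota$, with $\theta\in\Der_k(k[X])\otimes V$ and $D\in\Der_V(A)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $J:R^N\to R^b$ be the Jacobian matrix of $b$ generators of the ideal of $X$. Take $c\ge1$ as in Theorem \ref{huneke} for $J(R^N)\subset R^b$. Choose $n_1$ such that $I_\alpha^{(n_1+1)}\subset I_\alpha^{c+1}$ for all arcs.

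(1) Reducing this inclusion modulo $t$, we see that a cluster in $\Nash_n(X)$ supported at $x$ contains $x^{(1)}$. If $x$ is singular, its embedding dimension therefore exceeds $d$.

(2) Write the values of the given derivation on $T_1,\dots,T_N$ as $\iota(a)$, with $a\in R^N$. Then
\[
Ja\in I_\alpha^{(n+1)}R^b\cap J(R^N)\subset I_\alpha J(R^N).
\]
So $a$ is congruent modulo $I_\alpha$ to an element $\theta$ of $\ker J=\Der_k(k[X])\otimes V$. Subtracting $\iota\circ\theta$, we are left with a derivation with values in $\iota(I_\alpha)$. It kills $I_\alpha^{n+1}$ by the Leibniz rule. It then kills $I_\alpha^{(n+1)}$, since $A$ has no $t$-torsion. Hence it factors through $A$.
\end{proof}

\section{Smoothness over a model}

We keep the affine unibranch variety $X\subset\bb A^N$ and the integer $n_1$.

\subsection{Vector fields}

Let $W$ be a model of type $(d,n)$, and put $F:=F_W(X)$ and $r:=d\ell$. For a $k$-algebra $C$, a point $w\in W(C)$ makes $E\otimes C$ into a $C$-algebra $E_w$. A $C$-point of $W\times E^N$ is then a pair $(w,\chi)$, where $\chi:C[T]\to E_w$ is a homomorphism of $C$-algebras. Let $H\subset W\times E^N$ be the locally closed subscheme where $\chi$ is surjective and kills the ideal of $X$.

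Let $F^\circ\subset H$ be the open subscheme where $w\in B^\circ$ and the cluster defined by $\chi$ lies in $X_{sm}$. By the infinitesimal lifting property of $X_{sm}$, it is smooth over $B^\circ$, of relative dimension $r$. Its points are the clusters $x^{(n)}$, $x\in X_{sm}$, with a frame. So $F$ is the scheme-theoretic closure of $F^\circ$ in $H$. For $h\in k[X]$ we have
\begin{equation}\label{trace}
\rho^*h=\ell^{-1}\operatorname{Tr}\chi(h)
\end{equation}
on $F$, because this holds on $F^\circ$.

By an \emph{arc of $F$} we mean a $V$-point whose generic point lies in $F^\circ$. Since $W\to B$ is proper and is an isomorphism over $B^\circ$, an arc of $F$ is the same as an $n$-th neighborhood $\iota:R\to A$ of an arc of $X$, together with a $V$-basis of $A$. Its image in $W(V)$ depends only on $A$ and the basis.

Fix generators $\theta_j$ of the $k[X]$-module $\Der_k(k[X])$.

\begin{lemma}\label{charts}
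Suppose that $n\ge n_1$ and that $W$ dominates the Lie model. Every point $p\in F$ has an affine neighborhood $U$, lying over an affine open subset $W'\subset W$, with functions $s_1,\dots,s_r\in k[U]$ and commuting $k[W']$-derivations $\partial_1,\dots,\partial_r$ of $k[U]$ such that:
\begin{enumerate}
\item $\partial_is_j=\delta_{ij}$;
\item $(\mu,s):U\to W'\times\bb A^r$ is \'etale on $U\cap F^\circ$;
\item each $\partial_i\circ\rho^*$ is a $k[U]$-linear combination of the $\rho^*\circ\theta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $W'\ni\mu(p)$ on which the bundle $\mf h$ of Example \ref{models} has a basis $\{D_j\}$. With $\epsilon^2=0$, the rules
\[
\chi\mapsto\chi+\epsilon\,\chi\circ\theta_j,\qquad \chi\mapsto\chi+\epsilon\,D_j\circ\chi
\]
define vector fields on $H|_{W'}$ which kill $k[W']$. They restrict to $F$, since $F$ is the scheme-theoretic closure of an open subscheme. By \eqref{trace}, those of the first kind send $\rho^*h$ to $\rho^*\theta_jh$. Those of the second kind kill $\rho^*h$, because multiplication by $D_j(a)$ is the commutator of $D_j$ with multiplication by $a$, and so has trace zero.

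Take an arc of $F$ through $p$, given by $\iota:R\to A$. The pullback of $\mf h$ to it equals $\Der_V(A)$, since both are saturated in $\End_V(A)$ and they agree over $K$. By Corollary \ref{linear}(2), the values of our vector fields along the arc generate $\Der_V(R,A)\subset A^N$ as a $V$-module. This is the kernel of the Jacobian matrix, so it is a saturated submodule of rank $r$. Hence the values at $p$ span an $r$-dimensional subspace of $E^N$.

Choose $r$ of the vector fields, $v_1,\dots,v_r$, and linear forms $s_1,\dots,s_r$ on $E^N$ such that the matrix $(v_is_j)$ is invertible on an affine neighborhood $U$ of $p$. Multiplying by its inverse gives derivations $\partial_i$ which satisfy (1) and (3). As $F^\circ\to B^\circ$ is smooth of relative dimension $r$, (1) implies (2). The commutators $[\partial_i,\partial_j]$ kill $k[W'][s]$, so they vanish by (2).
\end{proof}

\subsection{Congruent neighborhoods}\label{sec-congruent}

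The vector fields just found do not exclude multiple fibers of $\mu$. The next proposition will.

\begin{proposition}\label{connect}
There is an $n_0\ge n_1$ with the following property. Let $n\ge n_0$, and let $\iota,\iota':R\to A$ be $n$-th neighborhoods of arcs $\alpha,\alpha'$, with the same target and with $\iota\equiv\iota'\pmod t$. Then there is a $V$-algebra homomorphism $\eta:R\to A[[z]]$ such that $\eta|_{z=0}=\iota'$ and $\eta|_{z=t}=\iota$.
\end{proposition}

We need one fact from \cite[\S2]{Y1}: \emph{if $h$ is a nonzero function on an affine variety $U$, then for $m\gg0$ no cluster in $\Nash_m(U)$ is contained in the subscheme $\{h=0\}$.} Indeed, such a cluster has length $\binom{m+\dim U}{m}$ and lies in the $m$-th neighborhood of its support. By Noether normalization, the $m$-th neighborhoods of points in $\{h=0\}$ have length $O(m^{\dim U-1})$, uniformly in the point.

\begin{proof}[Proof of Proposition \ref{connect}]
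\emph{Step 1. Choice of $n_0$.}
In this proof $W$ is the Lie model of the fixed type $(d,n_1)$, and $E$, $H$, $F$, $r$ refer to it. Cover $F$ by finitely many open sets $U$ as in Lemma \ref{charts}, and choose finitely many generators $y$ of each $k$-algebra $k[U]$. Each $y$ is algebraic over $k[W'][s]$. So there is a polynomial $P_y$ with coefficients in that ring such that $P_y(y)=0$ and $P_y'(y)\ne0$.

Choose $m_0$ such that, for $m\ge m_0$, none of the finitely many functions $P_y'(y)$ restricts to zero on any cluster in the corresponding $\Nash_m(U)$. Put $n_0:=n_1+m_0$, and write $n=n_1+m$.

Let $\bar A$ be the image of $A$ in the quotient of $A_K$ by the $(n_1+1)$-th power of its maximal ideal. The induced maps $\bar\iota,\bar\iota':R\to\bar A$ are $n_1$-th neighborhoods of $\alpha,\alpha'$. With a basis of $\bar A$, they define arcs $\xi,\xi'$ of $F$. These have the same image in $W(V)$ and the same closed point, so they lie in one of our sets $U$. Let
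\[
j:k[U]\otimes V\to\mc A
\]
be an $m$-th neighborhood of the arc $\xi$ of the variety $U$. Let $\varepsilon:\mc A\to V$ be the augmentation, so that $\varepsilon j=\xi$.

\emph{Step 2. Moving $j$ from $\xi$ to $\xi'$.}
As $\iota$ is surjective, there are $g_1,\dots,g_N\in V[T]$ with $g_i\equiv T_i\pmod t$ and $\iota(g_i)=\iota'(T_i)$. For $f$ in the ideal of $X$ we have $\iota(f(g))=\iota'(f)=0$. So the class of $f(g)$ in $R$ lies in $I_\alpha^{(n+1)}$.

View $j$ as an $\mc A$-point $(w,\chi)$ of $H$. Over $B^\circ$ the elements of trace zero form an ideal whose $(n_1+1)$-th power vanishes. The maximal ideal of $\mc A_K$ has vanishing $(m+1)$-th power. Hence $E_w\otimes_VK$ is a local ring whose maximal ideal has vanishing $(n+1)$-th power. The homomorphism $R\to E_w$ induced by $\chi$ sends $I_\alpha$ into this maximal ideal. Since $E_w$ has no $t$-torsion, it kills $I_\alpha^{(n+1)}$.

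It follows that $T_i\mapsto\chi(g_i)$ defines another $\mc A$-point of $H$ over $w$, congruent to $j$ modulo $t$. Its image under $\varepsilon$ is $\xi'$. So it maps the one-point scheme $\Spec\mc A_K$ into the open subscheme $F^\circ$. As $\mc A\subset\mc A_K$, it factors through $F$, and as $\mc A$ is local, through $U$. We have obtained a homomorphism $j':k[U]\to\mc A$ with
\[
j'\equiv j\pmod t,\qquad j'=j\text{ on }k[W'],\qquad\varepsilon j'=\xi'.
\]

\emph{Step 3. The arc $\xi$ is a translate of $\xi'$.}
Put $a_i:=j(s_i)-j'(s_i)\in t\mc A$. In multi-index notation, the $t$-adically convergent series
\[
\gamma(h):=\sum_{\lambda\in\bb N^r}j'(\partial^\lambda h)\frac{a^\lambda}{\lambda!}
\]
defines a ring homomorphism $\gamma:k[U]\to\mc A$. It is congruent to $j$ modulo $t$, and equal to $j$ on $k[W'][s]$. For each generator $y$, the elements $\gamma(y)$ and $j(y)$ are therefore roots of the same polynomial $j(P_y)$. Taking the difference, we get
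\[
(\gamma(y)-j(y))\,Q=0,\qquad Q\equiv j(P_y'(y))\pmod t,
\]
for some $Q\in\mc A$. By the choice of $m_0$ we have $Q\ne0$. So $\gamma(y)-j(y)$ is not a unit of the local ring $\mc A_K$, and $\varepsilon$ kills it. Hence $\varepsilon\gamma=\xi$.

Put $b_i:=\varepsilon(a_i)/t\in V$, and define a homomorphism
\[
\zeta:k[U]\to V[[z]],\qquad\zeta(h):=\sum_\lambda\xi'(\partial^\lambda h)\frac{(zb)^\lambda}{\lambda!}.
\]
Then $\zeta|_{z=0}=\xi'$, $\zeta|_{z=t}=\xi$, and $d\zeta/dz=\sum b_i\,\zeta\circ\partial_i$.

\emph{Step 4. Return to order $n$.}
Let $\beta:R\to V[[z]]$ be the $V$-linear extension of $\zeta\circ\rho^*$. It specializes to $\alpha'$ at $z=0$ and to $\alpha$ at $z=t$. By Lemma \ref{charts}(3),
\[
d\beta/dz=\beta\circ\Theta,\qquad\text{where }\Theta=\sum c_i\theta_i\text{ with }c_i\in V[[z]].
\]
Let $\Phi\in\End_V(R)[[z]]$ be the unique solution of $d\Phi/dz=\Phi\circ\Theta$ with $\Phi|_{z=0}=\mathrm{id}$. It is an algebra homomorphism $R\to R[[z]]$: the bilinear maps $\Phi(h_1h_2)$ and $\Phi(h_1)\Phi(h_2)$ both solve $d\Psi/dz=\Psi\circ(\Theta\otimes1+1\otimes\Theta)$, with the same initial value. Uniqueness likewise gives $\alpha'\circ\Phi=\beta$.

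Put $\iota'':=(\iota'\circ\Phi)|_{z=t}:R\to A$. Its composite with the augmentation of $A$ is $\alpha$, so it kills $I_\alpha^{(n+1)}$. It is also congruent to $\iota$ modulo $t$. Thus $\iota''=\sigma\circ\iota$ for an endomorphism $\sigma$ of the $V$-algebra $A$ which is congruent to the identity modulo $t$. Then $D:=t^{-1}\log\sigma$ is a $V$-derivation of $A$, and
\[
\eta:=\exp(-zD)\circ\iota'\circ\Phi
\]
has the required properties.
\end{proof}

\subsection{Proof of the main theorem}\label{sec-proof}

The next lemma is the usual flattening by a Hilbert scheme, as in Raynaud and Gruson \cite{RG}, carried out equivariantly.

\begin{lemma}\label{flat}
For every $n$ there is a model of type $(d,n)$ such that $\mu:F_W(X)\to W$ is flat for every $W$ dominating it.
\end{lemma}

\begin{proof}
Embed $E^N$ in $P:=\bb P(E^N\oplus k)$. The closure of $F^\circ$ in $B^\circ\times P$ is $G$-stable. It is flat over $B^\circ$, by generic flatness and homogeneity. So it defines an equivariant map from $B^\circ$ to a Hilbert scheme of $P$. That Hilbert scheme embeds equivariantly in the projective space of a $G$-module, and we obtain a model.

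If $W$ dominates this model, the universal family pulls back to a subscheme of $W\times P$ which is flat over $W$. By flatness it is the closure of $F^\circ$. It contains $F_W(X)$ as an open subscheme.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (2) follows from (1), because $F_W(X)$ is a Zariski locally trivial $G$-torsor over $\Nash_W(X)$. To prove (1) we may assume that $X$ is affine: take a finite affine cover, the largest of the resulting integers $n_0$, and a model dominating all the resulting models.

Take $n_0$ from Proposition \ref{connect}, and let $n\ge n_0$. Let $W_0$ dominate both the Lie model and the model of Lemma \ref{flat}, of type $(d,n)$. Let $W$ dominate $W_0$, and put $F:=F_W(X)$. Then $\mu$ is flat of relative dimension $r$. By Corollary \ref{linear}(1), $\mu^{-1}(B^\circ)=F^\circ=\rho^{-1}(X_{sm})$.

Let $p\in F$ and $w:=\mu(p)$. Take $U$, $s_i$, $\partial_i$ from Lemma \ref{charts}, subtracting constants so that $s_i(p)=0$. Zariski's lemma \cite[Lemma 4]{Zariski} states that a complete local $\bb Q$-algebra with a derivation $\partial$ and a nonunit $s$ such that $\partial s=1$ is the power series ring in $s$ over $\ker\partial$. Applying it $r$ times, we get
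\[
\hat{\mc O}_{F,p}=C[[s_1,\dots,s_r]],\qquad C:=\bigcap_i\ker\partial_i.
\]
The ring $C$ is an $\hat{\mc O}_{W,w}$-algebra, and it is flat because it is a direct summand of $\hat{\mc O}_{F,p}$. Its closed fiber has dimension zero. Hence $C$ is finite and free over $\hat{\mc O}_{W,w}$, of some rank $e$. We have to show that $e=1$.

The ring $C$ is isomorphic to the completed local ring at $p$ of the slice $\{s=0\}\subset U$, which is \'etale over $B^\circ$ by Lemma \ref{charts}(2). Choose $\omega\in W(V)$ with closed point $w$ and generic point in $B^\circ$. The base change of $C$ to $K$ along $\omega$ is an \'etale $K$-algebra of degree $e$. After replacing $t$ by a root, we may assume that it splits. Then $\omega$ extends to $e$ distinct homomorphisms $C\to V$. Sending the $s_i$ to zero, we obtain $e$ arcs of $F$ through $p$, all lying over $\omega$.

Let $\xi,\xi'$ be two of them. They are given by $n$-th neighborhoods $\iota,\iota':R\to E_\omega$ which are congruent modulo $t$. Proposition \ref{connect} provides $\eta:R\to E_\omega[[z]]$, and $(\omega,\eta)$ is a $V[[z]]$-point of $H$ by Nakayama's lemma. Its image meets the open set $F^\circ$, and $V[[z]]$ is a domain, so it factors through $F$. We get a local homomorphism
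\[
\hat{\mc O}_{F,p}\to V[[z]]
\]
which sends $\hat{\mc O}_{W,w}$ into $V$. As $C$ is finite over $\hat{\mc O}_{W,w}$ and $V$ is integrally closed in $V[[z]]$, it also sends $C$ into $V$. So its specializations at $z=0$ and $z=t$, which are $\xi'$ and $\xi$, agree on $C$. Therefore $e=1$, and $\mu$ is smooth at $p$.
\end{proof}

\section{Compatibility with smooth morphisms}\label{sec-compatible}

The product formula for flag blowups lets us compare models in different dimensions.

\begin{lemma}\label{restrict}
Let $W$ be a model of type $(d+1,n)$ dominating the flag model. There is a model $W^-$ of type $(d,n)$, dominating the flag model, such that for every $d$-dimensional variety $X$,
\[
\Nash_W(X\times\bb A^1)\cong\Nash_{W^-}(X)\times\bb A^1
\]
over $X\times\bb A^1$.
\end{lemma}

\begin{proof}
The flag model $W_{fl}$ of type $(d,n)$ carries surjections of locally free algebras $\mc P_n\to\mc P_{n-1}\to\dots\to\mc P_0$. Consider the quotient algebra
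\[
\mc P^+:=\bigoplus_{i=0}^n\mc P_{n-i}\,z^i
\]
of $\mc P_n[z]$. It is $G$-equivariant, and its general fiber is isomorphic to $k[u_1,\dots,u_d,z]/(u,z)^{n+1}$. Let $W^-$ be the $W$-transform of $(W_{fl},\mc P^+)$. It is a $G$-stable subvariety of an equivariant projective bundle over $W_{fl}$, so it is a model of type $(d,n)$.

The same formula defines an algebra $\mc P^+$ on $\fNash_n(X)$, and its $W$-transform is $\Nash_{W^-}(X)$. By \cite[Theorem 1.1 and Proposition 3.1]{Y2},
\[
\fNash_n(X\times\bb A^1)\cong\fNash_n(X)\times\bb A^1,
\]
and the algebra of the largest universal cluster is the pullback of $\mc P^+$. Here $z$ is the coordinate of $\bb A^1$ centered at the support of the cluster. Since $W$ dominates the flag model, $\Nash_W(X\times\bb A^1)$ is the $W$-transform of this variety. The lemma follows because transforms commute with smooth base change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
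Over a countable field there are only countably many varieties up to isomorphism. So in either case we can list the varieties to be resolved as $X_1,X_2,\dots$. Put $X_i':=X_i\times\bb A^{D-\dim X_i}$, which is again unibranch.

For each $n$, consider the finitely many $i\le n$ for which the integer $n_0$ of $X_i'$ is at most $n$. Choose a smooth model $W_{D,n}$ with simple normal crossing boundary which dominates the flag model and the models $W_0$ that Theorem \ref{main} attaches to these $X_i'$. Define $W_{d,n}:=(W_{d+1,n})^-$ by descending induction on $d$. Assertion (1) holds by construction.

A smooth morphism $Y\to X$ is locally an \'etale morphism to $X\times\bb A^c$ followed by the projection. So (2) holds locally on $Y$, by Lemma \ref{restrict} and compatibility with \'etale morphisms. The local isomorphisms are the identity over $Y_{sm}$, and hence they glue.

Finally, $N_n(X_i')\cong N_n(X_i)\times\bb A^{D-\dim X_i}$. So (3) follows from Theorem \ref{main} applied to $X_i'$.
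\end{proof}

Two questions are left open by our method.

\begin{problem}
Does Theorem \ref{main}(2) hold for varieties which are not unibranch? The hypothesis is used only in Lemma \ref{twopoint}, which fails when $\alpha$ and $\beta$ lie on different branches.
\end{problem}

\begin{problem}
Is there an explicit sequence of models, defined over $\bb Q$, for which Theorem \ref{universal} holds for all normal complex varieties? Can it be made compatible with products as well?
\end{problem}

\end{document}
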